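\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\vspan}{\mathrm{span}}
\newcommand{\la}{\lambda}

\begin{document}

\title{A short computation of the cohomology of $\Delta$-Springer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Griffin, Levinson, and Woo that the
integral cohomology ring of the $\Delta$-Springer variety $Y_{n,\la,s}$ is
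Griffin's ring $R_{n,\la,s}$. A Leray--Hirsch argument over the cells of
$\bP^{s-1}$ produces a monomial basis of the cohomology. A cup product argument
shows that the ideal of relations among the tautological Chern classes is
symmetric, after which the defining relations of $R_{n,\la,s}$ follow from the
ranks of a few vector bundles. Only standard topology is assumed. The De
Concini--Procesi--Tanisaki presentation for Springer fibers and Griffin's basis
theorem are consequences of the proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

In this article, we give a new proof of the main theorem of Griffin, Levinson,
and Woo~\cite{GLW}, which presents the cohomology ring of a
\textbf{$\Delta$-Springer variety} by generators and relations. The proof covers
all values of the parameters and works over the integers. It assumes no earlier
result about Springer fibers, Spaltenstein varieties, $\Delta$-Springer
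varieties, or the rings that present their cohomology.

\subsection{Background and context}

The Springer fiber of a nilpotent $n\times n$ matrix is the variety of complete
flags that the matrix preserves. Springer~\cite{Springer} discovered that $S_n$
acts on its cohomology. This ring is a quotient of the cohomology of the flag
variety, compatibly with the action~\cite{Spaltenstein,HS}. De Concini and
Procesi~\cite{dCP} found the relations, and Tanisaki~\cite{Tanisaki} simplified
them to elementary symmetric polynomials $e_d(S)$ in subsets $S$ of the
variables. Tanisaki checks these relations geometrically when
$S=\{x_1,\dots,x_m\}$ and reaches the other subsets through Springer's action.

Griffin~\cite{Griffin} defined rings $R_{n,\la,s}$ that include both Tanisaki's
rings and the rings $R_{n,k}$, which Haglund, Rhoades, and Shimozono~\cite{HRS}
attached to the Delta Conjecture at $t=0$. Griffin, Levinson, and Woo~\cite{GLW}
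then constructed projective varieties $Y_{n,\la,s}$ with cohomology
$R_{n,\la,s}$. Their proof has three stages. They pave $Y_{n,\la,s}$ by its
intersections with Schubert cells, using special fillings of a Young diagram,
and compare the cells with Griffin's basis of $R_{n,\la,s}$. They show that Chern
classes generate the cohomology by embedding $Y_{n,\la,s}$ in a tower of
projective bundles and paving the complement. Finally, having no $S_n$ action
available in advance, they obtain the relations by embedding $H^*(Y_{n,\la,s})$
in the cohomology of a Spaltenstein variety and applying the presentation of
Brundan and Ostrik~\cite{BO}.

Two later works study the same cohomology with rational coefficients. Gillespie
and Griffin~\cite{GG} describe it as an $S_n$-module using the theory of Borho
and MacPherson~\cite{BM}. Chou~\cite{Chou} computes the torus-equivariant
cohomology ring, which specializes to the ordinary one. He follows Tanisaki's
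strategy in the equivariant form due to Abe and Horiguchi~\cite{AH}, and his
inputs include the paving from~\cite{GLW} and Griffin's basis theorem.

\subsection{Results of this paper}

Let $\widetilde V_j$ be the tautological bundle of rank $j$ on $Y_{n,\la,s}$. The
ring and the variety in the following statement are recalled in
Definitions~\ref{def:R} and~\ref{def:Y}.

\begin{theorem}[{\cite[Theorem 1.1]{GLW}}]\label{thm:MainIntro}
Let $0\leq k\leq n$ and $s\geq 1$, and let $\la$ be a partition of $k$ with at
most $s$ parts. Then $x_j\mapsto -c_1(\widetilde V_j/\widetilde V_{j-1})$ defines
an isomorphism of graded rings $R_{n,\la,s}\cong H^*(Y_{n,\la,s};\bZ)$.
\end{theorem}

We deduce this from three facts. The first two concern a recursively defined set
of monomials $\cA_{n,\la,s}$.
\begin{enumerate}
\item The set $\cA_{n,\la,s}$ spans $R_{n,\la,s}$ (Lemma~\ref{lem:Spanning}).
\item The set $\cA_{n,\la,s}$ maps to a basis of $H^*(Y_{n,\la,s})$
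(Theorem~\ref{thm:Basis}).
\item The kernel of $\bZ[x_1,\dots,x_n]\to H^*(Y_{n,\la,s})$ is stable under
$S_n$ (Lemma~\ref{lem:Symmetry}).
\end{enumerate}
The main simplification is a direct proof of (3). For each $j$, the variety
splits into an open set on which $x_j=x_{j+1}$ and a closed set that is a
$\bP^1$-bundle. A single cup product then shows that exchanging $x_j$ and
$x_{j+1}$ takes relations to relations. Tanisaki's strategy can therefore be
carried out without Springer theory or equivariant localization, and Spaltenstein
varieties are not needed. The second simplification is the proof of (2), one
short induction that replaces both pavings, the tower of projective bundles, and
the linear independence half of Griffin's basis theorem.

Several ingredients are borrowed. Fact (1) is due to Griffin~\cite{Griffin}, and
our proof of it is the filtration argument of~\cite{Tanisaki,GP,Griffin}.
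Induction on the first line of a flag goes back to
Spaltenstein~\cite{Spaltenstein}, and Lemma~\ref{lem:Fibers} is a version of the
recursion in~\cite[Section 3]{GLW}. We prove it in a form of the lattice model of
Lusztig~\cite{Lusztig} and Cautis--Kamnitzer~\cite{CK}, where no fillings are
required. The $\bP^1$-bundle used for (3) is the locus that governs a simple
reflection in the work of Kazhdan--Lusztig~\cite{KL} and Hotta~\cite{Hotta} on
Springer representations. The link between $\bP^1$-bundles and divided
differences comes from~\cite{BGG}.

\subsection{Structure of the paper}

Section~\ref{sec:Background} contains two general topological lemmas, the
definition of $R_{n,\la,s}$, and the proof of (1). In Section~\ref{sec:Basis}, we
realize $Y_{n,\la,s}$ in a space of polynomials and prove (2). In
Section~\ref{sec:Symmetry}, we prove (3) and Theorem~\ref{thm:MainIntro}.
Section~\ref{sec:FutureWork} poses two questions about the method.

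\section{Background}\label{sec:Background}

Varieties are complex and carry the classical topology. They may be reducible or
empty. Cohomology is singular cohomology with integer coefficients.

\subsection{Flag varieties and Chern classes}

We write $\Fl_{(1^n)}(\bC^K)$ for the projective variety of flags
$V_\bullet=(V_1\subset\dots\subset V_n)$ in $\bC^K$ with $\dim V_j=j$, and we set
$V_0=0$. On this variety and on its subvarieties, $\widetilde V_j$ denotes the
\textbf{tautological bundle} with fiber $V_j$, and
\begin{equation}
L_j\coloneqq \widetilde V_j/\widetilde V_{j-1},\qquad \xi_j\coloneqq -c_1(L_j).
\end{equation}
We use the naturality of Chern classes, the Whitney sum formula, and the
vanishing of $c_d(E)$ when $d$ exceeds the rank of $E$. We also use the
\textbf{projective bundle theorem} in rank two: if $E$ is a rank two bundle on a
projective variety $X$, and $L$ is the tautological line bundle on the bundle
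$\bP(E)$ of lines in $E$, then $H^*(\bP(E))$ is a free $H^*(X)$-module with basis
$1,c_1(L)$. This is a case of the Leray--Hirsch
theorem~\cite[Theorem 4D.1]{Hatcher}.

\subsection{Closed subvarieties and their complements}

Let $Z$ be a closed subvariety of a projective variety $X$. Then $X$ has a finite
triangulation in which $Z$ is a subcomplex~\cite{Hironaka}. Hence $Z$ is a
deformation retract of an open neighborhood, and $H^*(X,Z)$ is the compactly
supported cohomology of $X\setminus Z$. The long exact sequence of the pair reads
\begin{equation}\label{eq:LES}
\cdots\to H^m_c(X\setminus Z)\to H^m(X)\to H^m(Z)\to
H^{m+1}_c(X\setminus Z)\to\cdots.
\end{equation}
The map $H_c^*(X\setminus Z)\to H^*(X)$ is called \textbf{extension by zero}. It
is $H^*(X)$-linear and commutes with pullback along morphisms of projective
varieties. The following lemma is standard.

\begin{lemma}\label{lem:Product}
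If $\alpha,\beta\in H^*(X)$ satisfy $\alpha|_Z=0$ and $\beta|_{X\setminus Z}=0$,
then $\alpha\beta=0$.
\end{lemma}

\begin{proof}
Let $U$ be an open neighborhood of $Z$ that deformation retracts onto $Z$. Then
$\alpha|_U=0$, so $\alpha$ lifts to $H^*(X,U)$. Likewise, $\beta$ lifts to
$H^*(X,X\setminus Z)$. The open sets $U$ and $X\setminus Z$ cover $X$, so the
relative cup product of the lifts lies in $H^*(X,X)=0$.
\end{proof}

Let $f_1,\dots,f_s$ be the standard basis of $\bC^s$, and let
$h=-c_1(\mathcal O(-1))\in H^2(\bP^{s-1})$ be the hyperplane class. Set
$P_0=\emptyset$, and for $1\leq i\leq s$ set
\begin{equation}
P_i\coloneqq\bP(\vspan\{f_1,\dots,f_i\}),\qquad
C_i\coloneqq P_i\setminus P_{i-1}
=\big\{\bC(f_i+v)\mid v\in\vspan\{f_1,\dots,f_{i-1}\}\big\}\cong\bC^{i-1}.
\end{equation}
The next lemma is a variant of the Leray--Hirsch theorem in which the fiber may
change from cell to cell.

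\begin{lemma}[Cellwise Leray--Hirsch Lemma]\label{lem:LerayHirsch}
Let $\pi:X\to\bP^{s-1}$ be a morphism of projective varieties, and let $F_i$ be
the fiber over the point $\bC f_i$. Suppose that for each $1\leq i\leq s$,
\begin{enumerate}
\item[(a)] there is an isomorphism $\pi^{-1}(C_i)\cong C_i\times F_i$ carrying
$\pi$ to the first projection, and
\item[(b)] $B_i$ is a family of classes in $H^*(X)$ that restricts to a
$\bZ$-basis of $H^*(F_i)$.
\end{enumerate}
Then the classes $(\pi^*h)^{i-1}\beta$, for $1\leq i\leq s$ and $\beta\in B_i$,
form a $\bZ$-basis of $H^*(X)$.
\end{lemma}

\begin{proof}
Let $X_i=\pi^{-1}(P_i)$. We show by induction on $i$ that the classes
$(\pi^*h)^{l-1}\beta$ with $l\leq i$ and $\beta\in B_l$ restrict to a basis of
$H^*(X_i)$. This is trivial for $X_0=\emptyset$. If it holds for $i-1$, then
$H^*(X_i)\to H^*(X_{i-1})$ is surjective, so~\eqref{eq:LES} gives an exact
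sequence
\begin{equation}\label{eq:SES}
0\to H^*_c(\pi^{-1}(C_i))\to H^*(X_i)\to H^*(X_{i-1})\to 0.
\end{equation}

Extension by zero is an isomorphism $H_c^{2i-2}(C_i)\to H^{2i-2}(P_i)$. Let
$\tau$ be the generator that maps to $h^{i-1}$, so that $H_c^*(C_i)=\bZ\tau$.
Since $C_i$ is contractible, (a) and (b) show that $B_i$ restricts to a basis of
$H^*(C_i\times F_i)=H^*(F_i)$. By the K\"unneth formula
$H^*_c(C_i\times F_i)=H^*_c(C_i)\otimes H^*(F_i)$, the products
$(\pi^*\tau)\beta$ with $\beta\in B_i$ form a basis of the left term
of~\eqref{eq:SES}. Their extensions by zero are the restrictions to $X_i$ of the
classes $(\pi^*h)^{i-1}\beta$. The classes with $l<i$ map to a basis of the right
term, so the classes with $l\leq i$ give a basis of the middle term.
\end{proof}

\subsection{The rings $R_{n,\la,s}$}

Fix $s\geq1$. From now on, a \textbf{partition} is a sequence of integers
$\la=(\la_1\geq\dots\geq\la_s\geq0)$, with size $|\la|=\sum_i\la_i$ and conjugate
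$\la'$. For $r\geq0$, let
\begin{equation}
p_r(\la)\coloneqq\sum_{i=1}^s\max(\la_i-r,0)=\la'_{r+1}+\la'_{r+2}+\cdots.
\end{equation}
For $1\leq i\leq s$, let $\la^{(i)}$ be the partition obtained by replacing
$\la_i$ with $\max(\la_i-1,0)$ and sorting. In particular, $\la^{(i)}=\la$ when
$\la_i=0$. For a set $S$ of variables, $e_d(S)$ is the $d$-th elementary
symmetric polynomial in $S$, where $e_0(S)=1$, and $e_d(S)=0$ if $d<0$ or
$d>|S|$.

\begin{definition}\label{def:R}
For $n\geq 0$, let $I_{n,\la,s}\subseteq\bZ[x_1,\dots,x_n]$ be the ideal
generated by $x_1^s,\dots,x_n^s$ and by
\begin{equation}
e_d(S)\quad\text{for all }S\subseteq\{x_1,\dots,x_n\}\text{ and }
d>|S|-p_{n-|S|}(\la).
\end{equation}
Let $R_{n,\la,s}\coloneqq\bZ[x_1,\dots,x_n]/I_{n,\la,s}$, graded with each $x_j$
in degree $2$.
\end{definition}

If $|\la|\leq n$, then $p_{n-|S|}(\la)=\la'_{n-|S|+1}+\dots+\la'_n$, so this is
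the ring of~\cite{Griffin,GLW}. We also allow $|\la|>n$, which removes the
boundary cases from our inductions. In that case $e_0(x_1,\dots,x_n)=1$ is a
generator of the ideal, and $R_{n,\la,s}=0$.

\begin{definition}
For $g\in\bZ[x_1,\dots,x_{n-1}]$, write $g^+\coloneqq g(x_2,\dots,x_n)$. Let
$\cA_{0,\la,s}$ be $\{1\}$ if $|\la|=0$ and empty otherwise. For $n\geq1$, let
\begin{equation}\label{eq:ARecursion}
\cA_{n,\la,s}\coloneqq\bigsqcup_{i=1}^s
\big\{x_1^{i-1}g^+\mid g\in\cA_{n-1,\la^{(i)},s}\big\}.
\end{equation}
\end{definition}

These are the monomials of~\cite{Griffin}, with the variables in reverse order.

\begin{lemma}\label{lem:Spanning}
The set $\cA_{n,\la,s}$ spans $R_{n,\la,s}$ over $\bZ$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being immediate. Let $n\geq1$ and
$R=R_{n,\la,s}$, and consider the filtration
$R\supseteq x_1R\supseteq\dots\supseteq x_1^sR=0$. For $1\leq i\leq s$, the
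additive map
\begin{equation}
\bZ[x_1,\dots,x_{n-1}]\to x_1^{i-1}R/x_1^iR,\qquad g\mapsto x_1^{i-1}g^+,
\end{equation}
is surjective, and its kernel is an ideal. By~\eqref{eq:ARecursion} and
induction, it is enough to show that this kernel contains the generators of
$I_{n-1,\la^{(i)},s}$. It clearly contains the powers $x_j^s$.

For the other generators, take $S\subseteq\{x_2,\dots,x_n\}$, put $m=|S|$ and
$r=n-1-m$, and let $d>m-p_r(\la^{(i)})$. We must show that
$x_1^{i-1}e_d(S)\in x_1^iR$. The relations of $R$ for the sets $S\cup\{x_1\}$ and
$S$ are
\begin{alignat}{2}
e_c(S)&=-x_1e_{c-1}(S)\qquad&&\text{for }c>m+1-p_r(\la),\label{eq:RelBig}\\
e_c(S)&=0&&\text{for }c>m-p_{r+1}(\la).\label{eq:RelSmall}
\end{alignat}

If $\la_i>r$, then $p_r(\la^{(i)})=p_r(\la)-1$. Thus~\eqref{eq:RelBig} applies
with $c=d$ and gives $e_d(S)\in x_1R$, as needed.

If $\la_i\leq r$, then $p_r(\la^{(i)})=p_r(\la)$. Thus~\eqref{eq:RelBig} applies
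for all $c>d$ and gives $x_1^{i-1}e_d(S)=\pm e_{d+i-1}(S)$. The difference
$p_r(\la)-p_{r+1}(\la)$ counts the parts of $\la$ larger than $r$, so it is at
most $i-1$. Hence $d+i-1>m-p_{r+1}(\la)$, and $e_{d+i-1}(S)=0$
by~\eqref{eq:RelSmall}.
\end{proof}

\section{A monomial basis for the cohomology of the $\Delta$-Springer variety}
\label{sec:Basis}

In this section, we recall the variety $Y_{n,\la,s}$ and show that the map
$V_\bullet\mapsto V_1$ satisfies the hypotheses of Lemma~\ref{lem:LerayHirsch}.
This yields a basis of $H^*(Y_{n,\la,s})$ indexed by $\cA_{n,\la,s}$.

\begin{definition}[\cite{GLW}]\label{def:Y}
Let $k=|\la|\leq n$, let $\Lambda=(\la_1+n-k,\dots,\la_s+n-k)$, and let
$K=|\Lambda|$. Choose a nilpotent operator $N$ on $\bC^K$ of Jordan type
$\Lambda$. The \textbf{$\Delta$-Springer variety} is
\begin{equation}
Y_{n,\la,s}\coloneqq\{V_\bullet\in\Fl_{(1^n)}(\bC^K)\mid
NV_j\subseteq V_{j-1}\text{ for }1\leq j\leq n,\ N^{n-k}\bC^K\subseteq V_n\}.
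\end{equation}
For $|\la|>n$, we set $Y_{n,\la,s}\coloneqq\emptyset$.
\end{definition}

Any two choices of $N$ are conjugate, so they give isomorphic varieties with
isomorphic tautological bundles. We make one choice that serves for all $n$ and
$\la$. Let $M=\bC[t]^s$, and let $D:M\to M$ be differentiation in $t$. Its kernel
is the space $\bC^s=\vspan\{f_1,\dots,f_s\}$ of constant vectors. For a partition
$\mu$, let
\begin{equation}
M_\mu\coloneqq\vspan\{t^af_i\mid 1\leq i\leq s,\ 0\leq a<\mu_i\}.
\end{equation}
Then $D$ acts on $M_\mu$ with Jordan type $\mu$, and $\dim D^rM_\mu=p_r(\mu)$. We
take $\bC^K=M_\Lambda$ and $N=D|_{M_\Lambda}$.

\begin{lemma}\label{lem:Model}
The points of $Y_{n,\la,s}$ are exactly the flags $V_1\subset\dots\subset V_n$ in
$M$, with $\dim V_j=j$, such that
\begin{equation}\label{eq:Model}
DV_j\subseteq V_{j-1}\text{ for }1\leq j\leq n\qquad\text{and}\qquad
M_\la\subseteq V_n.
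\end{equation}
\end{lemma}

\begin{proof}
If $|\la|>n$, there are no such flags. Suppose that $k=|\la|\leq n$. Since
$D^{n-k}M_\Lambda=M_\la$, we only need to show that~\eqref{eq:Model} forces
$V_n\subseteq M_\Lambda$. The operator $D$ is nilpotent on $V_n/M_\la$, a space of
dimension $n-k$, so $D^{n-k}V_n\subseteq M_\la$. The preimage of $M_\la$ under
$D^{n-k}$ is $M_\Lambda$, which proves the claim.
\end{proof}

Let $n\geq1$. Since $DV_1=0$, there is a morphism
\begin{equation}\label{eq:Pi}
\pi:Y_{n,\la,s}\to\bP^{s-1},\qquad V_\bullet\mapsto V_1,\qquad
\text{with }\pi^*h=\xi_1.
\end{equation}
Let $F_i$ be its fiber over $\bC f_i$.

\begin{lemma}\label{lem:Fibers}
For $1\leq i\leq s$, there are isomorphisms
\begin{enumerate}
\item[(a)] $\pi^{-1}(C_i)\cong C_i\times F_i$, carrying $\pi$ to the first
projection, and
\item[(b)] $F_i\cong Y_{n-1,\la^{(i)},s}$, under which $L_{j+1}$ corresponds to
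$L_j$ for $1\leq j\leq n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $v\in\vspan\{f_1,\dots,f_{i-1}\}$, let $u_v$ be the constant $s\times s$
matrix that sends $f_i$ to $f_i+v$ and fixes the other basis vectors. It acts on
$M$ with inverse $u_{-v}$ and commutes with $D$. It preserves $M_\la$, because
$\la_l\geq\la_i$ for $l<i$. By Lemma~\ref{lem:Model}, it therefore acts on
$Y_{n,\la,s}$, and it takes $F_i$ onto the fiber over $\bC(f_i+v)$. The map
$(\bC(f_i+v),V_\bullet)\mapsto u_vV_\bullet$ is the required isomorphism. Its
inverse reads $v$ from the first line of a flag and then applies $u_{-v}$.

(b) Let $\psi:M\to M$ differentiate the $i$-th coordinate only, and then permute
the coordinates by a permutation that performs the sorting in the definition of
$\la^{(i)}$. Then
\begin{equation}
\psi M=M,\qquad\ker\psi=\bC f_i,\qquad\psi D=D\psi,\qquad
\psi M_\la=M_{\la^{(i)}}.
\end{equation}
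By the first two properties, the formulas $V'_j=\psi V_{j+1}$ and
$V_{j+1}=\psi^{-1}V'_j$ give inverse bijections between flags $V_\bullet$ of
length $n$ with $V_1=\bC f_i$ and flags $V'_\bullet$ of length $n-1$. By the last
two, $DV_{j+1}\subseteq V_j$ is equivalent to $DV'_j\subseteq V'_{j-1}$ for
$j\geq1$, and $M_\la\subseteq V_n$ is equivalent to
$M_{\la^{(i)}}\subseteq V'_{n-1}$. The condition $DV_1=0$ is automatic. Thus the
bijections match $F_i$ with $Y_{n-1,\la^{(i)},s}$. Both are morphisms, since they
take images and preimages of constant dimension under a fixed linear map.
Finally, $\psi$ induces isomorphisms $V_{j+1}/V_j\to V'_j/V'_{j-1}$.
\end{proof}

Define a homomorphism of graded rings
\begin{equation}
\varphi:\bZ[x_1,\dots,x_n]\to H^*(Y_{n,\la,s}),\qquad x_j\mapsto\xi_j.
\end{equation}

\begin{theorem}\label{thm:Basis}
The classes $\varphi(g)$, indexed by $g\in\cA_{n,\la,s}$, form a $\bZ$-basis of
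$H^*(Y_{n,\la,s})$.
\end{theorem}

\begin{proof}
The variety $Y_{0,\la,s}$ is a point if $|\la|=0$ and is empty otherwise, which
settles the case $n=0$. Let $n\geq1$. By Lemma~\ref{lem:Fibers}(b) and induction
on $n$, the family
$B_i=\big(\varphi(g^+)\mid g\in\cA_{n-1,\la^{(i)},s}\big)$ restricts to a basis
of $H^*(F_i)$. By Lemma~\ref{lem:Fibers}(a), we may apply
Lemma~\ref{lem:LerayHirsch} to $\pi$. The resulting basis consists of the classes
$\xi_1^{i-1}\varphi(g^+)$, which are the images of the monomials
in~\eqref{eq:ARecursion}.
\end{proof}

\begin{example}
Let $n=s=2$ and $\la=(1,0)$, so that $\cA_{n,\la,s}=\{1,x_2\}\sqcup\{x_1\}$. The
fiber $F_1$ is a projective line and $F_2$ is a point. The variety is the union
of $F_1$ and the projective line $\{V_2=\bC^2\}$, which meet in one point. On
these two lines, $\xi_1$ has degrees $0$ and $1$, while $\xi_2$ has degrees $1$
and $-1$. Hence $\xi_1,\xi_2$ is a basis of $H^2\cong\bZ^2$, as the theorem
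asserts.
\end{example}

\section{Symmetry of the relations and the cohomology ring of $Y_{n,\la,s}$}
\label{sec:Symmetry}

In this section, we show that $\ker\varphi$ is a symmetric ideal. We deduce that
it contains $I_{n,\la,s}$, and we then prove the main theorem. Throughout, we
assume $|\la|\leq n$ and write $Y=Y_{n,\la,s}$.

\begin{lemma}[Symmetry Lemma]\label{lem:Symmetry}
The ideal $\ker\varphi$ is stable under permutations of $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
It suffices to treat the transposition $\sigma$ of $x_j$ and $x_{j+1}$, where
$1\leq j<n$. Let $g\in\ker\varphi$. The divided difference
$b=(g-\sigma g)/(x_j-x_{j+1})$ is a $\sigma$-invariant integer polynomial, and so
is $a=g-bx_j$. We have
\begin{equation}\label{eq:Decomposition}
g=a+bx_j\qquad\text{and}\qquad\sigma g=g-b\,(x_j-x_{j+1}),
\end{equation}
so we must show that $\varphi(b)(\xi_j-\xi_{j+1})=0$.

On $Y$, the operator $D$ induces a map of line bundles $L_{j+1}\to L_j$, whose
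zero locus is the closed subvariety
\begin{equation}
Z\coloneqq\{V_\bullet\in Y\mid DV_{j+1}\subseteq V_{j-1}\}.
\end{equation}
Away from $Z$ this map is an isomorphism, so $\xi_j-\xi_{j+1}$ restricts to zero
on $Y\setminus Z$. By Lemma~\ref{lem:Product}, it remains to show that
$\varphi(b)$ restricts to zero on $Z$.

Let $V_\bullet\in Z$, and replace $V_j$ by any $j$-dimensional subspace $W$ with
$V_{j-1}\subset W\subset V_{j+1}$. The new flag is again in $Z$, because
$DW\subseteq DV_{j+1}\subseteq V_{j-1}\subseteq W$ and $V_n$ has not changed. Let
$Z'$ be the projective variety obtained as the image of $Z$ under the map that
forgets $V_j$. We have shown that $Z\to Z'$ is the projective bundle $\bP(E)$,
where $E=\widetilde V_{j+1}/\widetilde V_{j-1}$. Its tautological line bundle is
$L_j$, so $1,\xi_j$ is a basis of $H^*(Z)$ over $H^*(Z')$.

Being $\sigma$-invariant, $a$ and $b$ are integer polynomials in $x_j+x_{j+1}$,
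$x_jx_{j+1}$, and the $x_l$ with $l\neq j,j+1$. On $Z$ these become $-c_1(E)$,
$c_2(E)$, and $-c_1(L_l)$, all of which are pulled back from $Z'$. Therefore
\begin{equation}
0=\varphi(g)|_Z=\varphi(a)|_Z\cdot 1+\varphi(b)|_Z\cdot\xi_j
\end{equation}
is a linear relation between $1$ and $\xi_j$ with coefficients from $H^*(Z')$. It
follows that $\varphi(b)|_Z=0$.
\end{proof}

With symmetry in hand, the relations are checked in Tanisaki's manner.

\begin{lemma}\label{lem:Relations}
We have $I_{n,\la,s}\subseteq\ker\varphi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Symmetry}, we need only consider the generator $x_1^s$ and the
generators $e_d(x_1,\dots,x_m)$ with $0\leq m\leq n$ and $d>m-p_{n-m}(\la)$. For
the first, \eqref{eq:Pi} gives $\xi_1^s=\pi^*(h^s)=0$.

For the others, let $W=D^{n-m}M_\la$, a fixed subspace of dimension
$p_{n-m}(\la)$. Every $V_\bullet\in Y$ satisfies
$W\subseteq D^{n-m}V_n\subseteq V_m$, so $W$ defines a trivial subbundle of
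$\widetilde V_m$. By the Whitney sum formula,
\begin{equation}
(-1)^de_d(\xi_1,\dots,\xi_m)=c_d(\widetilde V_m)=c_d(\widetilde V_m/W).
\end{equation}
This class vanishes, since $\widetilde V_m/W$ has rank $m-p_{n-m}(\la)<d$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:MainIntro}]\label{thm:Main}
The map $\varphi$ induces an isomorphism of graded rings
\begin{equation}
R_{n,\la,s}\cong H^*(Y_{n,\la,s}),\qquad
x_j\mapsto-c_1(\widetilde V_j/\widetilde V_{j-1}).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Relations}, $\varphi$ descends to a homomorphism of graded
rings $R_{n,\la,s}\to H^*(Y)$. The family $\cA_{n,\la,s}$ spans the source by
Lemma~\ref{lem:Spanning}, and it maps to a basis of the target by
Theorem~\ref{thm:Basis}. A homomorphism of abelian groups that sends a spanning
family to a basis is bijective.
\end{proof}

The same argument recovers Griffin's basis theorem and the $S_n$ action
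of~\cite{GLW}.

\begin{corollary}[\cite{Griffin,GLW}]
The set $\cA_{n,\la,s}$ is a $\bZ$-basis of $R_{n,\la,s}$. The group $S_n$ acts on
$H^*(Y_{n,\la,s})$ by permuting the classes $\xi_j$, and the restriction map
$H^*(\Fl_{(1^n)}(\bC^K))\to H^*(Y_{n,\la,s})$ is surjective and
$S_n$-equivariant.
\end{corollary}

\begin{proof}
The first statement follows from Theorems~\ref{thm:Basis} and~\ref{thm:Main}. The
action exists because $\varphi$ is surjective with symmetric kernel. The
cohomology of the flag variety is also generated by the classes $\xi_j$, and its
usual $S_n$ action permutes them, which gives the last statement.
\end{proof}

When $|\la|=n$, the variety $Y_{n,\la,s}$ is the Springer fiber of Jordan type
$\la$, and the generators $x_j^s$ are redundant~\cite{Griffin}. In this case,
Theorem~\ref{thm:Main} is the presentation of De Concini--Procesi and Tanisaki
with integer coefficients.

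\section{Future Work}\label{sec:FutureWork}

We close with two questions about the reach of the method. The Symmetry Lemma
depends on the steps of the flag being one-dimensional.

\begin{question}
Is there an equally direct proof of the Brundan--Ostrik presentation~\cite{BO}
for Spaltenstein varieties, where the steps may be larger?
\end{question}

Sankaran and Uma~\cite{SU} have studied the $K$-theory of Springer fibers,
starting from Tanisaki's presentation.

\begin{question}
Do the $K$-theoretic analogues of Lemmas~\ref{lem:LerayHirsch}
and~\ref{lem:Symmetry} lead to a presentation of the topological $K$-ring of
$Y_{n,\la,s}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH}
H.~Abe and T.~Horiguchi, \emph{The torus equivariant cohomology rings of Springer
varieties}, Topology Appl. 208 (2016), 143--159.

\bibitem{BGG}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Schubert cells and
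cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973), no.~3, 1--26.

\bibitem{BM}
W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties},
Ast\'erisque 101--102 (1983), 23--74.

\bibitem{BO}
J.~Brundan and V.~Ostrik, \emph{Cohomology of Spaltenstein varieties}, Transform.
Groups 16 (2011), 619--648.

\bibitem{CK}
S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of
coherent sheaves, I: The $\mathfrak{sl}(2)$-case}, Duke Math. J. 142 (2008),
511--588.

\bibitem{Chou}
R.~Chou, \emph{Torus equivariant cohomology for the $\Delta$-Springer fiber},
arXiv:2604.27527 (2026).

\bibitem{dCP}
C.~De Concini and C.~Procesi, \emph{Symmetric functions, conjugacy classes and
the flag variety}, Invent. Math. 64 (1981), 203--219.

\bibitem{GP}
A.~M. Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the
$q$-Kostka polynomials}, Adv. Math. 94 (1992), 82--138.

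\bibitem{GG}
M.~Gillespie and S.~T. Griffin, \emph{Cocharge and skewing formulas for
$\Delta$-Springer modules and the Delta Conjecture}, arXiv:2307.02645 (2023).

\bibitem{Griffin}
S.~T. Griffin, \emph{Ordered set partitions, Garsia--Procesi modules, and rank
varieties}, Trans. Amer. Math. Soc. 374 (2021), 2609--2660.

\bibitem{GLW}
S.~T. Griffin, J.~Levinson, and A.~Woo, \emph{Springer fibers and the Delta
Conjecture at $t=0$}, arXiv:2109.00639 (2021).

\bibitem{HRS}
J.~Haglund, B.~Rhoades, and M.~Shimozono, \emph{Ordered set partitions,
generalized coinvariant algebras, and the Delta Conjecture}, Adv. Math. 329
(2018), 851--915.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hironaka}
H.~Hironaka, \emph{Triangulations of algebraic sets}, in Algebraic Geometry
(Arcata, 1974), Proc. Sympos. Pure Math. 29, Amer. Math. Soc., 1975, 165--185.

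\bibitem{Hotta}
R.~Hotta, \emph{On Joseph's construction of Weyl group representations}, T\^ohoku
Math. J. 36 (1984), 49--74.

\bibitem{HS}
R.~Hotta and T.~A. Springer, \emph{A specialization theorem for certain Weyl
group representations and an application to the Green polynomials of unitary
groups}, Invent. Math. 41 (1977), 113--127.

\bibitem{KL}
D.~Kazhdan and G.~Lusztig, \emph{A topological approach to Springer's
representations}, Adv. Math. 38 (1980), 222--228.

\bibitem{Lusztig}
G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv.
Math. 42 (1981), 169--178.

\bibitem{SU}
P.~Sankaran and V.~Uma, \emph{$K$-theory of Springer varieties},
arXiv:2201.03058 (2022).

\bibitem{Spaltenstein}
N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the
flag manifold}, Indag. Math. 38 (1976), 452--456.

\bibitem{Springer}
T.~A. Springer, \emph{Trigonometric sums, Green functions of finite groups and
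representations of Weyl groups}, Invent. Math. 36 (1976), 173--207.

\bibitem{Tanisaki}
T.~Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and
representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982), 575--585.

\end{thebibliography}

\end{document}
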